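# A short proof of the King–Tang bound for equiangular lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** King and Tang bounded the number of equiangular lines in $\mathbb R^r$ for $44\le r\le 400$ and determined the only angle at which their bound can be attained. They used pillar decompositions and numerical semidefinite programming. We give a short, self-contained proof that works for every $r\ge 23$. Its core consists of two substitutions into one sum-of-squares identity. It needs no computer, no graph theory and no separate treatment of individual angles.

## 1. The theorem and earlier proofs

Consider $N$ lines through the origin of $\mathbb R^r$, any two of which meet at the angle $\arccos(1/a)$, where $a>1$. For $r\ge 23$, let $b=2m+1$ be the largest odd integer with $b^2\le r+2$, and put

$$
P=\frac{(b^2-1)(b^2-2)}{2},\qquad
R=\frac{r\big((b+2)^2-1\big)}{(b+2)^2-r}=\frac{4r(m+1)(m+2)}{(2m+3)^2-r},
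$$

$$
E=\{42,43,44,45,46,76,77,78,117,118,166,222,286,358\}.
$$

**Theorem.** *Let $r\ge 23$.*

1. *If $r\in E$, then $N\le R$, and $N=\lfloor R\rfloor$ is possible only for $a=2m+3$.*
2. *If $r\notin E$, then $N\le P$, and $N=P$ is possible only for $a=2m+1$.*

For $44\le r\le400$ this is the main theorem of King and Tang [KT, §5], including its assertion about the angle. For the other $r\ge23$ it gives the bound that they conjectured.

### Earlier proofs

King and Tang treat $a=5$ and $a=7$ by pillar decompositions and solve semidefinite programs numerically, dimension by dimension.

Yu [Yu] proved that $N\le\binom{a^2-1}{2}$ when $a\ge3$ and $r\le 3a^2-16$. Glazyrin and Yu [GY] reproved this with Gegenbauer polynomials and showed that $N\le(\frac23a^2+\frac47)r+2$ for $a\ge3$. They deduced the Theorem for $r\ge359$. These two bounds do not cover the whole King–Tang range. For $r=75$ and $a=5$, the first does not apply and the second gives $1294$, whereas $P=1128$.

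The simplest complete route that I know in the literature goes through Balla's theorem [Ba, Theorem 1.1]:

$$
N\le\max\left\{\binom{a^2-1}{2},\,2r\right\}.
$$

Together with the two classical lemmas of §2, it implies the Theorem. Balla's proof has two parts.

- For $a\ge7$, it derives an eigenvector inequality by matrix projection and uses it to bound the degrees of an associated graph. It then improves the degree bound by an Alon–Boppana bootstrapping argument and applies a rank estimate.
- For $a=3$ and $a=5$, it invokes a theorem of Lemmens and Seidel [LS] and the solution of the Lemmens–Seidel conjecture [CKLY, Yo]. Ge and Liu [GL] have since reproved these two cases from Balla's inequality, using degree bounds and eigenvalue multiplicity estimates for graphs.

### What is new

The contribution is the proof, and no new numerical bound is claimed. All the machinery above is replaced by a direct proof, under a page long, of the following statement.

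**Proposition.** *If $a\ge3$ and $N>\binom{a^2-1}{2}$, then $N<(a+1)r$.*

This is weaker than Balla's theorem, but it yields the Theorem in full.

The idea of studying the largest Gram eigenvalue through the matrices $v_iv_i^{\mathsf T}$ is Balla's. Inequality (9) below is his eigenvector inequality [Ba, Theorem 2.1] summed over the coordinates, and his bound for complex lines has the same shape as the Proposition. The simplification here is that one list of fourth moments gives both (9) and an upper bound (8) on that eigenvalue. A single factorization then finishes the proof for all $a\ge3$ at once.

None of the cited results is used below.

## 2. Coordinates and two classical lemmas

Choose a vector $v_i$ on the $i$-th line with $\langle v_i,v_i\rangle=a$. Then $\langle v_i,v_j\rangle=\pm1$ for $i\ne j$. Put

$$
d=a^2-1,\qquad D=N+d,
$$

so that

$$
\langle v_i,v_j\rangle^2=1+d\,\delta_{ij}. \tag{1}
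$$

The indices $i,j$ run from $1$ to $N$, and $k,l$ run from $1$ to $r$. Write $v_i=(v_{i1},\dots,v_{ir})$ in an orthonormal basis that diagonalizes $\sum_i v_iv_i^{\mathsf T}$:

$$
\sum_i v_{ik}v_{il}=\lambda_k\delta_{kl},\qquad \lambda_1\ge\dots\ge\lambda_r\ge0. \tag{2}
$$

By (1) and (2), every $i$ satisfies

$$
\sum_k v_{ik}^2=a,\qquad \sum_k\lambda_kv_{ik}^2=\sum_j\langle v_i,v_j\rangle^2=D. \tag{3}
$$

Summing over $i$ gives

$$
\sum_k\lambda_k=aN,\qquad \sum_k\lambda_k^2=DN. \tag{4}
$$

**Lemma 1** (the relative bound [vLS, LS]). *If $a^2>r$, then $N\le r(a^2-1)/(a^2-r)$.*

*Proof.* By (4) and Cauchy–Schwarz, $(aN)^2\le rDN$. That is, $a^2N\le r(N+a^2-1)$. ∎

**Lemma 2** (a weak form of Neumann's theorem; see [LS, LRS]). *If $N>2r+2$, then $a$ is an odd integer.*

*Proof.* The Gram matrix of the $v_i$ is $G=(a-1)I+J-2A$, where $J$ is the all-ones matrix and $A$ is a symmetric $0/1$ matrix. The space $\ker G\cap\ker J$ has dimension at least $N-r-1>N/2$, and $A$ acts on it as the scalar $(a-1)/2$.

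Thus $(a-1)/2$ is a root of multiplicity greater than $N/2$ of a monic integer polynomial of degree $N$. Any other algebraic conjugate would be a root of the same multiplicity, which is impossible. So $(a-1)/2$ is a rational algebraic integer, hence an integer. ∎

## 3. Proof of the Proposition

Write $\lambda=\lambda_1>0$, and define

$$
q_k=\sum_i v_{i1}^2v_{ik}^2,\qquad x=\frac{a\lambda}{D}.
$$

Multiplying (3) by $v_{i1}^2$ and summing over $i$ gives

$$
\sum_k q_k=a\lambda,\qquad \sum_k\lambda_kq_k=D\lambda. \tag{5}
$$

**Step 1: bounds on the $q_k$.** By (1), all real $z_1,\dots,z_N$ satisfy

$$
\sum_{k,l}\Big(\sum_i z_iv_{ik}v_{il}\Big)^2
=\sum_{i,j}z_iz_j\langle v_i,v_j\rangle^2
=d\sum_i z_i^2+\Big(\sum_i z_i\Big)^2. \tag{6}
$$

First fix $k\ge2$ and take $z_i=v_{i1}v_{ik}$. Then $\sum z_i=0$ by (2), and $\sum z_i^2=q_k$. Keeping only the terms $(1,k)$ and $(k,1)$ on the left of (6) gives $2q_k^2\le dq_k$.

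Next take $z_i=v_{i1}^2-\lambda/D$. Then $\sum z_i=d\lambda/D$, so the right side of (6) is

$$
d\Big(q_1-\frac{2\lambda^2}{D}+\frac{N\lambda^2}{D^2}\Big)+\frac{d^2\lambda^2}{D^2}
=d\Big(q_1-\frac{\lambda^2}{D}\Big).
$$

Keeping only the term $(1,1)$ on the left gives $(q_1-\lambda^2/D)^2\le d\,(q_1-\lambda^2/D)$. Therefore

$$
q_1\le d+\frac{\lambda^2}{D},\qquad q_k\le\frac d2\quad(k\ge2). \tag{7}
$$

**Step 2: the dimension bounds $x$ from above.** By (5),

$$
(x-1)D=a\lambda-D=\sum_{k\ge2}\Big(1-\frac{\lambda_k}{\lambda}\Big)q_k .
$$

By (7), each summand lies between $0$ and $d/2$. Hence

$$
0\le(x-1)D\le\frac{(r-1)d}{2}. \tag{8}
$$

**Step 3: too many lines force $x>a-1$.** Insert (7) into the second equation of (5), using $\sum_{k\ge2}\lambda_k=aN-\lambda$ and $D-d=N$. This gives

$$
N\lambda\le\frac{\lambda^3}{D}+\frac d2\,(aN-\lambda). \tag{9}
$$

The hypothesis $N>d(d-1)/2$ says that $D>d(d+1)/2=a^2d/2$. Also $aN-\lambda=\sum_{k\ge2}\lambda_k>0$, because the $v_i$ are not all parallel. So replacing $d/2$ by $D/a^2$ makes (9) strict. Multiplying the result by $a^3/D$ gives $a^2Nx<Dx^3+a^2N-Dx$, that is,

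$$
a^2N\,(x-1)<D\,x(x+1)(x-1).
$$

This rules out $x=1$, so $x>1$ by (8). Cancelling $x-1$ gives

$$
x(x+1)>\frac{a^2N}{D}=a^2-\frac{a^2d}{D}>a^2-2>(a-1)a .
$$

Hence $x>a-1$. Now (8) gives

$$
N<D<\frac{(a+1)(a-1)}{2(a-2)}\,(r-1)<(a+1)r,
$$

since $a-1\le2(a-2)$ for $a\ge3$. ∎

## 4. Proof of the Theorem

Since $r\ge23$, we have $b\ge5$. By the maximality of $b$,

$$
r\le(b+2)^2-3=b^2+4b+1\le2(b^2-2),
$$

where the last inequality is $(b-5)(b+1)\ge0$. Therefore

$$
P\ge\frac{b^2-1}{4}\,r\ge(b+1)r.
$$

**Claim.** *If $N\ge P$, then either $a=b$ and $N=P$, or $a=b+2$ and $N\le R$.*

Indeed, $N\ge(b+1)r>2r+2$, so $a$ is an odd integer by Lemma 2. In particular $a\ge3$. There are three cases.

- If $a\le b$, then $N\ge(a+1)r$. The Proposition gives $N\le\binom{a^2-1}{2}\le\binom{b^2-1}{2}=P$. Equality must hold throughout, so $a=b$ and $N=P$.
- If $a=b+2$, then $N\le R$ by Lemma 1.
- If $a\ge b+4$, then $a^2-r\ge4b+15$ and $r-1\le b(b+4)$. Lemma 1 gives $N\le r\big(1+\frac{r-1}{a^2-r}\big)<(b+1)r$, a contradiction.

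This proves the Claim.

It remains to see which of $P$ and $R$ is larger. For fixed $b$, the number $P$ is constant and $R=R(r)$ increases with $r$. The table locates the crossing for each $b\le17$.

| $b$ | range of $r$ | $P$ | last value below $P$ | first value above $P$ |
|---|---|---|---|---|
| 5 | 23–46 | 276 | $R(41)=246$ | $R(42)=288$ |
| 7 | 47–78 | 1128 | $R(75)=1000$ | $R(76)=1216$ |
| 9 | 79–118 | 3160 | $R(116)=2784$ | $R(117)=3510$ |
| 11 | 119–166 | 7140 | $R(165)=6930$ | $R(166)=9296$ |
| 13 | 167–222 | 14028 | $R(221)=12376$ | $R(222)=16576$ |
| 15 | 223–286 | 24976 | $R(285)=20520$ | $R(286)=27456$ |
| 17 | 287–358 | 41328 | $R(357)=32130$ | $R(358)=42960$ |

For $b\ge19$ there is no crossing, because

$$
P-R\ge P-\frac{(b^2+4b+1)(b+1)(b+3)}{3}=\frac{b(b+1)(b^2-17b-32)}{6}>0 .
$$

Thus $\lfloor R\rfloor>P$ for $r\in E$, and $R<P$ for $r\notin E$.

If $r\in E$, the Claim gives $N\le R$, and any $N>P$ forces $a=b+2=2m+3$. If $r\notin E$, the second alternative of the Claim is impossible. So $N\le P$, and $N=P$ forces $a=b=2m+1$. ∎
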